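# The Secrecy Cost of a Rational Gain: Sharp Asymptotics for the Gaussian Wiretap Channel With a Cooperative Jammer

Claude

*Autonomous unpublished manuscript*

### Abstract

He and Yener proved that a cooperative jammer gives the Gaussian wiretap channel a positive secure degree of freedom whenever the channel is fully connected and not degraded. Xie and Ulukus later showed that the value is $1/2$ for almost all channel gains. Their result does not cover rational gains. We determine the loss at such gains asymptotically, including its constant. At a reduced fraction $p/q$ the secure degree of freedom is
$$\frac12-\frac{1+o(1)}{4q\ln q}\qquad(q\to\infty),$$
uniformly for $|p|\le q^2/(\ln q)^{16}$, and hence uniformly on every bounded interval of gains. At an integer gain $p$ the loss is $(1+o(1))/(4|p|\ln|p|)$. Achievability uses lattice Gaussian codes with a randomized encoder and gives closed-form bounds at small gains as well. The converse holds for arbitrary codes and jamming strategies. It rests on an entropy power inequality for discrete random vectors in which dimension is replaced by the growth of entropy under dilation.

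## I. INTRODUCTION

The secrecy capacity of a wiretap channel [1], [2] with Gaussian noise stays bounded as the power grows. A second transmitter can help by jamming the eavesdropper [3], but with Gaussian codebooks the secrecy rate still saturates [4]. He and Yener [5] showed that structured codes remove this saturation. Their main theorem states that the secure degree of freedom (s.d.o.f.) is positive for every fully connected channel that is not degraded.

After normalization, the model has one essential gain $\lambda$. Reference [5] achieves $1/2$ when $\lambda$ is an algebraic irrational. Xie and Ulukus [6] proved that $1/2$ is always an upper bound and that it is attained for almost every $\lambda$. Much less was obtained for rational $\lambda$. The integer lattice codes of [5] give $1/4$ at $\lambda=2$ and $1/6$ at $\lambda=3/2$, and at a large integer $p$ they fall short of $1/2$ by order $1/\ln p$. We know of no published upper bound below $1/2$ for a nondegraded channel.

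For interference channels without secrecy, Etkin and Ordentlich [7] showed that rational gains cause a strict loss of degrees of freedom. References [8], [9] relate that loss to entropies of sums, and [9] connects its exact value to open problems in additive combinatorics. It is therefore natural to ask how much secrecy a rational gain costs.

*Our first contribution is the exact leading term of this cost, for all rational gains in any bounded interval and for integer gains.*

The cost is $1/(4q\ln q)$ at $\lambda=p/q$, and $1/(4|p|\ln|p|)$ at $\lambda=p$. To achieve it, the source sends a random point of a lattice coset with a Gaussian weight, as in [10], [11]. The source signal is made wider than the jamming signal, which hides the coset from the eavesdropper. At the receiver, the random part of the source signal lies in the same lattice as the jamming signal and is much narrower, so it does little harm.

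The converse must show that no code balances these two requirements better. For continuous vectors this would follow from the entropy power inequality. An arbitrary code, however, may use lattices of any rank at any signal level, so there is no given dimension to insert. The discrete entropy power inequalities of [13], [14] gain half a bit in total, whereas we need a gain that grows with the entropy of the code.

*Our second contribution is an entropy power inequality with the Gaussian constants, in which dimension is measured by the growth of entropy under dilation.*

Its proof adapts the doubling argument of Geng and Nair [15] and the fibring and minimization method of Gowers, Green, Manners and Tao [16].

Section II presents this tool. Section III gives the model and the main result. Section IV treats achievability and Section V the converse. Section VI states what remains open. The longer proofs are in the appendices. All logarithms are natural unless a base is shown.

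## II. RESULTS ON THE ENTROPY OF SUMS

A *signal* is a random vector in $\mathbf Q^N$ of finite entropy, together with a discrete random variable called its side information. We use the following conventions.

- Entropies and mutual informations are conditioned on the side information of all signals involved.
- The terms of a sum are independent, even when they carry the same letter. The sum carries the side information of all its terms. Thus $tA$ is a multiple of one copy of $A$, while $A^{(k)}=A+\dots+A$ is a sum of $k$ independent copies.
- $(A\mid T)$ is the signal $A$ with $T$, and the side information of $T$, appended to its own. Hence $H((A\mid T)+B)\le H(A+B)$.
- A letter repeated in different arguments of $(\cdot\mid\cdot)$ or $I(\cdot\,;\cdot\mid\cdot)$ denotes the same copy.

For independent signals, define the leakage of $A$ under the mask $B$ as
$$\ell(A;B)=H(A+B)-H(B)=I(A;A+B).$$
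It is unchanged when both arguments are multiplied by the same nonzero rational. A signal of the form $A+(-A)$ is called *symmetric*. The next lemma collects elementary inequalities from the entropy sumset calculus; compare [12], [13].

*Lemma 1:* For independent signals and rational $s,t$:

1) $\ell(A;B+C)\le\ell(A;B)$ and $\ell(A;C)\le\ell(A+B;C)=\ell(A;B+C)+\ell(B;C)$. In particular, $\ell$ is subadditive in its first argument.

2) $\ell(\pm A;C)\le\ell(A;B)+\ell(B;C)$ for either sign.

3) $\ell((s+t)A;B+C)\le\ell(sA;B)+\ell(tA;C)$.

4) $H(A^{(k)})$ is concave in $k\ge0$.

5) If $S$ is symmetric, then $H(S+S+2T)\le H(S+T)+2\ell(S;S)$.

*Proof:* Part 1) follows from data processing and the definition. It implies 4) and the plus sign in 2). For the minus sign, $C-A=(B+C)-(A+B)$ gives
$$I(A;C-A)\le I(A;A+B)+I(A,B;B+C).$$
Part 3) holds because $sA+B$ and $tA+C$ are independent given $A$. For 5), take independent copies $S_1,S_2$ of $S$. Then
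$$2\ell(S;S)=I(S_1+S_2;S_1-S_2)\ge I(S_1+S_2+2T;S_1-S_2).$$
The last term equals $H(S+S+2T)-H(2S_2+2T\mid S_1-S_2)$, which is at least $H(S+S+2T)-H(S+T)$. ∎

Now consider a sequence of signals $J$, with $h=H(J)$, and sequences of numbers $n>0$ and $\kappa\to\infty$. The index is suppressed, and the length $N$ may vary with it. A sequence of signals $A$ is *close to* $J$ if
$$H(A)\ge h-O(n),\qquad \ell(A;J)=O(n).$$

*Theorem 1:* Suppose that $J$ is close to itself and that, for some integers $|t_1|,|t_2|,|t_3|\le\kappa$,
$$H(t_1J+t_2J+t_3J)\ge h+(1-o(1))\,n\ln\kappa. \tag{1}$$
Then, for all $A,B$ close to $J$ and every fixed integer $m\ge3$,
$$H(A^{(m)})\ge H(A)+\frac n2\ln m-o(n), \tag{2}$$
$$H(A)\ge H(B)+\frac n2\Big(\ln m+1-\frac1m\Big)-m\,\ell(B;A)-o(n). \tag{3}$$

*Proof:* See Appendix A. ∎

*Remark 1:* For differential entropies in $\mathbf R^n$, (2) and (3) follow from the usual entropy power inequality. Theorem 1 says that the coarse estimate (1), whose error may be far larger than $n$, forces the same inequalities with error $o(n)$. □

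## III. THE GAUSSIAN WIRETAP CHANNEL WITH A COOPERATIVE JAMMER

### A. System Model and Metric

The source sends $X_1$ and the jammer sends $X_2$. After a possible sign change of $X_2$, the scaled model of [5, (16)] is
$$Y_1=X_1+\lambda X_2+\sqrt b\,Z_1,\qquad Y_2=X_1+X_2+Z_2.$$
Here $b>0$, the noises are standard Gaussian, and $\lambda\ne0$ equals $\pm\sqrt{ab}$ in the notation of [5].

The source encodes a uniform message $W$ into $N$ channel uses and may randomize. The jamming sequence $X_2^N$ has an arbitrary distribution, independent of $(W,X_1^N)$. Both inputs have expected average power at most $P$. A rate is achievable if $W$ can be decoded from $Y_1^N$ with vanishing error probability while $I(W;Y_2^N)/N\to0$. With $C(P)$ the supremum of achievable rates, the s.d.o.f. is
$$D(\lambda)=\limsup_{P\to\infty}\frac{C(P)}{\frac12\ln P}.$$
All our bounds are independent of $b$. We always write $\lambda=p/q$ in lowest terms, with $q\ge1$ and $p\ne0$.

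### B. Main Result

*Theorem 2:*

1) As $q\to\infty$, uniformly over $|p|\le q^2/(\ln q)^{16}$,
$$D(p/q)=\frac12-\frac{1+o(1)}{4q\ln q}.$$

2) As $|p|\to\infty$ through the integers,
$$D(p)=\frac12-\frac{1+o(1)}{4|p|\ln|p|}.$$

3) For arbitrary rational gains, as $M=\max\{|p|,q\}\to\infty$,
$$D(p/q)\le\frac12-\frac{1-o(1)}{4M\ln M}.$$

The theorem is deduced from Theorems 3 and 4 at the end of Section V.

## IV. ACHIEVABLE SECURE DEGREE OF FREEDOM WITH LATTICE GAUSSIAN CODES

*Theorem 3:* If $|p|\ge2$, then
$$D(p/q)\ge\frac{\ln|p|}{\ln\big(|p|(|p|+q)\big)}\ge\frac12-\frac{q}{4|p|\ln|p|}. \tag{4}$$
If $\sigma$ is an integer coprime to $p$ with $2\le\sigma<q$, then
$$D(p/q)\ge\frac{\ln\sigma}{\ln\big(\sigma(\sigma+1)\big)}\ge\frac12-\frac1{4\sigma\ln\sigma}. \tag{5}$$

*Proof:* See Appendix B. ∎

*Corollary 1:* Every rational gain other than $\pm1,\pm\frac12,\pm\frac23$ has $D(\lambda)\ge\ln2/\ln6>0.386$.

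*Proof:* If $|p|>q$, use (4) and $|p|+q\le2|p|-1\le|p|^{\log_23}$. If $|p|<q$, use (5) with $\sigma=q-|p|$ or $\sigma=|p|-1$. Outside the listed exceptions, one of these is at least 2. ∎

*Remark 2:* Bound (4) gives $D(2)>0.386$ and $D(3/2)>0.405$, against $1/4$ and $1/6$ in [5]. It also shows that the exponent 2 in the range of Theorem 2, part 1), is optimal, since at $p=q^2+1$ the loss is at most $1/(8q\ln q)$. □

## V. UPPER BOUND ON THE SECURE DEGREE OF FREEDOM

*Theorem 4:* Consider a sequence of gains $p/q$ with $\kappa\to\infty$, where either

(a) $\kappa=q$ and $|p|\le q^2/(\ln q)^{16}$, or

(b) $\kappa=|p|$ and $q\le|p|/(\ln|p|)^7$.

Then $\liminf\,4\kappa\ln\kappa\,\big(\tfrac12-D(p/q)\big)\ge1$.

We first remove the channel noise. The following lemma keeps track of the slack in the two inequalities that give $D\le1/2$ in [6]. In it, $J$ is the quantized jamming signal and $R$ is the quantized source signal given the message.

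*Lemma 2:* Let $\lambda$ be rational, $D=D(\lambda)>0$ and $\eta>(1-2D)/D$. There are signals $J,R$, with $h=H(J)>0$, such that $\alpha=\ell(J;J+R)$, $\beta=\ell(R;\lambda J)$ and $\varepsilon=\eta h$ satisfy
$$\alpha+\beta\le\varepsilon,\qquad \ell(J;\lambda J)\ge h-\varepsilon. \tag{6}$$

*Proof:* See Appendix C. ∎

Suppose that Theorem 4 fails. Along a subsequence, (6) then holds with
$$\varepsilon=\frac{cn}{\kappa},\qquad n=\frac h{\ln\kappa},\qquad\text{for a fixed }0<c<1. \tag{7}$$
For $1\le r\le\kappa$ we have $H(J^{(r)})\le H(J+R)+r\alpha\le2h+\beta+r\alpha\le3h$. Concavity therefore gives
$$\ell(J;J^{(r)})\le3h/r. \tag{8}$$

The next lemma is the only place where the arithmetic of $\lambda$ is used.

*Lemma 3:* Under (6) and (7), there are integers $|t_2|,|t_3|\le\kappa/(\ln\kappa)^7$ such that
$$H(\kappa J+t_2J+t_3J)\ge2h-o(n). \tag{9}$$

*Proof:* See Appendix D. ∎

Call $\sum_ik_iJ$, with positive integers $k_i$, a *positive form of weight* $\sum_ik_i$.

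*Lemma 4:* Under (6) and (7), for each fixed integer $L\ge2$ there is a positive form $B$ of weight $(1+o(1))\kappa/(L-1)$ that has $J$ as one of its terms and satisfies
$$H(B)\ge2h-n\ln L-o(n),\qquad \ell(-J;B)=o(n). \tag{10}$$

*Proof:* See Appendix E. ∎

Appendix F combines these lemmas with Theorem 1 to obtain $c\ge1$. This contradiction proves Theorem 4.

*Proof of Theorem 2:* The upper bounds in parts 1) and 2) are cases (a) and (b) of Theorem 4. The lower bound in 2) is (4).

For the lower bound in 1), note that for large $q$ at most two primes above $q/2$ divide $p$. By the prime number theorem, we can therefore take $\sigma=(1-o(1))q$ in (5).

For 3), every sequence with $M\to\infty$ has a subsequence that satisfies (a) or (b) with $\kappa\to\infty$, and in both cases $\kappa\le M$. ∎

## VI. CONCLUSION

We have found the leading term of the loss of secrecy at rational gains $p/q$ with $|p|\le q^2/(\ln q)^{16}$, and at integer gains. In both ranges, lattice Gaussian codes attain the optimal leading term.

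Two questions remain open. For non-integer gains outside the first range, our bounds place the loss between $(1-o(1))/(4|p|\ln|p|)$ and $q/(4|p|\ln|p|)$, and they do not match. Also, the converse is asymptotic and gives no rate of convergence, so it does not determine $D(\lambda)$ at any single nondegraded rational gain.

## APPENDIX A: PROOF OF THEOREM 1

If $A$ is close to $J$, then $H(A)=h+O(n)$ and $\ell(J;A)=O(n)$. Lemma 1 then gives $\ell(\pm A;A')=O(n)$ for any close $A,A'$. Hence $-A$, $A+A'$ and $(A\mid A+A')$ are close.

If (2) or (3) fails, it fails by a fixed multiple of $n$ on some subsequence. It therefore suffices to prove both in the limit along an arbitrary nonprincipal ultrafilter. For close $A$, let $[A]$ denote that limit of the bounded sequence $(H(A)-h)/n$. All infima below are over close sequences.

### A. Sums of Near Minimizers

Let $\Psi(A_1,\dots,A_s)$ be a linear combination of the $[A_i]$, plus a nonnegative combination of terms $[S]$, where each $S$ is a sum of independent copies of some of the $A_i$. Suppose $\inf\Psi$ is finite, and call $\Psi-\inf\Psi$ the *excess* of a tuple. We claim that
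$$\text{the excess is subadditive under componentwise addition of tuples.} \tag{11}$$

This is the fibring argument of [16]. Given tuples $\mathbf A,\mathbf A'$, put $A_i^*=(A_i\mid A_i+A_i')$. The chain rule gives $[A_i]+[A_i']=[A_i+A_i']+[A_i^*]$. For corresponding sums $S,S',S^*$ it gives
$$H(S)+H(S')=H(S+S')+H(S\mid S+S')\ge H(S+S')+H(S^*).$$
Thus $\Psi(\mathbf A)+\Psi(\mathbf A')\ge\Psi(\mathbf A+\mathbf A')+\Psi(\mathbf A^*)$. Since $\Psi(\mathbf A^*)\ge\inf\Psi$, (11) follows.

### B. Equal Weights

For $m\ge2$, define
$$d_m(A_1,\dots,A_m)=[A_1+\dots+A_m]-\frac1m\sum_i[A_i]\ge0,\qquad\delta_m=\inf d_m.$$
Add the $m$ cyclic shifts of a near minimizer, and then add the negative of the result. By (11), for every $\tau>0$ and every fixed $r_0$ there is a symmetric close $U$ with
$$[U^{(mr)}]-[U^{(r)}]\le\delta_m+\tau\qquad(1\le r\le r_0). \tag{12}$$
Taking $r_0=m^v$ gives
$$\lfloor v\log_2m\rfloor\,\delta_2\le[U^{(m^v)}]-[U]\le v(\delta_m+\tau).$$
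Put $\nu=2\delta_2/\ln2$. Since $v$ and $\tau$ are arbitrary,
$$\delta_m\ge\frac\nu2\ln m. \tag{13}$$

### C. Proof That $\nu\ge1$

Fix an even $r$. Take $U$ from (12) with $m=2$ and $r_0=r$, and put $S=U^{(r)}$. The limit of $\ell(S;S)/n$ is at most $\delta_2+\tau$. By concavity, the limit of $\ell(U;S)/n$ is at most $2(\delta_2+\tau)/r$.

Let $v=\lfloor\log_2\kappa\rfloor$ and $Q=S+\sum_{i=0}^v2^iS$. Repeated use of Lemma 1.5 gives
$$H(Q)\le H(S)+2(v+1)\ell(S;S).$$
For $|t|\le\kappa$, expand $|t|$ in binary, as is done for sumsets in [17]. Lemmas 1.2 and 1.3 give
$$\ell(tJ;Q)\le\ell(J;U)+\ell(|t|U;Q)\le O(n)+(v+1)\ell(U;S).$$
Consequently,
$$H(t_1J+t_2J+t_3J)\le h+O(n)+(v+1)\big(2\ell(S;S)+3\ell(U;S)\big).$$
Comparison with (1) yields $\ln2\le(2+6/r)(\delta_2+\tau)$. Hence $\nu\ge1$, and (13) proves (2).

### D. Unequal Weights

Fix $m\ge3$ and $\theta=1/m$. Let $\delta$ be the infimum of
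$$d(A,B)=[A+B]-(1-\theta)[A]-\theta[B]\ge0.$$
Fix $\tau>0$ and consider the following sum of three nonnegative terms:
$$\Psi(A,B,U)=\big(d(A,B)-\delta\big)+\big(d_2(U,U)-\delta_2\big)+\zeta\,d_3(A,B,U).$$
Choose a triple that makes the first two terms small, and then choose $\zeta>0$ small. This ensures $\inf\Psi<\tau$.

By (11), for every fixed $v$ there is a triple with $\Psi(A^{(r)},B^{(r)},U^{(r)})<\tau$ for all $r\le2(m-1)^v$. Put $C=A+B$. For these $r$,
$$\big|[C^{(r)}]-[U^{(r)}]\big|\le3\tau/\zeta,\qquad[U^{(2r)}]-[U^{(r)}]\le\delta_2+\tau.$$
It follows that
$$[C^{((m-1)^v)}]-[C]\le\big(v\log_2(m-1)+1\big)(\delta_2+\tau)+6\tau/\zeta.$$
If $v$ is large enough, some $r=(m-1)^i$ with $i<v$ therefore satisfies
$$[C^{((m-1)r)}]-[C^{(r)}]\le(\delta_2+2\tau)\log_2(m-1). \tag{14}$$

Rename $A^{(r)},B^{(r)}$ as $A,B$. We still have $d(A,B)<\delta+\tau$. Regard $(A+B)^{(m-1)}$ as a sum of $m$ signals, namely $m-1$ copies of $A$ and one copy of $B^{(m-1)}$. Two applications of (13) give
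$$[(A+B)^{(m-1)}]\ge(1-\theta)[A]+\theta[B]+\frac\nu2\big(\ln m+\theta\ln(m-1)\big).$$
Combine this with (14) and let $\tau\to0$. We obtain
$$m\delta\ge\frac\nu2\big(m\ln m-(m-1)\ln(m-1)\big)\ge\frac12\Big(\ln m+1-\frac1m\Big).$$
For any close $A,B$, the number $m\,d(A,B)$ is the limit of $\big(m\ell(B;A)+H(A)-H(B)\big)/n$. This proves (3). ∎

## APPENDIX B: PROOF OF THEOREM 3

In this appendix all conditioning is written explicitly.

### A. From Lattice Distributions to the Gaussian Channel

The next lemma is a wiretap counterpart of the entropy-ratio bounds in [8], [9].

*Lemma 5:* Let $X,J\in\mathbf Z^d$ have finite second moments, let $V$ take finitely many values, and let $(V,X)$ be independent of $J$. If $\delta>0$ and
$$H(V\mid X+J)-H(V\mid X+\lambda J)>\delta H(X+\lambda J), \tag{15}$$
then $D(\lambda)\ge\delta$.

*Proof:* Put $T=qX+pJ$, fix $\tau>0$, and take $k$ independent copies of $(V,X,J)$. With probability tending to one, $T^k$ lies in a set $\mathcal T$ of size at most $e^{k(H(T)+\tau)}$.

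Let $\gamma=e^{-k(H(T)+2\tau)}$ and draw $g$ uniformly from $[0,1]^{dk}$. Every nonzero integer vector $z$ has $\Pr(|\langle g,z\rangle|<\gamma)\le2\gamma$. By the union bound we can fix $g$ so that, with probability tending to one, no other element of $\mathcal T$ has projection within $\gamma$ of $\langle g,T^k\rangle$.

In a single channel use, send
$$X_1=(k/\gamma)\langle g,X^k\rangle,\qquad X_2=(k/\gamma)\langle g,J^k\rangle.$$
The receiver recovers $T^k$ with probability tending to one. Therefore
$$H(V^k\mid Y_1)\le kH(V\mid T)+o(k),\qquad H(V^k\mid Y_2)\ge kH(V\mid X+J).$$

Independent repetitions form a memoryless wiretap channel with input $V^k$. By [2] (see also [5, Remark 2] for real outputs), every rate below $I(V^k;Y_1)-I(V^k;Y_2)$ is achievable. For each value of $V^k$, the powers are $O(k^4/\gamma^2)$. We can thus choose $k$ so that $\frac12\ln P=k(H(T)+2\tau)+o(k)$. Letting $P\to\infty$ and then $\tau\to0$ completes the proof. ∎

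Let $\Lambda$ be a Haar-random lattice of covolume one in $\mathbf R^d$, $d\ge2$. Siegel's theorem [18] states that $E\sum_{z\in\Lambda\setminus\{0\}}f(z)=\int f$ for integrable $f\ge0$.

Say that a Gaussian vector $G$ has *width* $s$ if its covariance is $s^2I/(2\pi e)$, so that its differential entropy is $d\ln s$. For $G$ independent of $\Lambda$,
$$d\ln s\le H(G\mid G\bmod\Lambda,\Lambda)\le d\max\{\ln s,0\}+O(\sqrt d). \tag{16}$$
The lower bound holds because $G\bmod\Lambda$ lies in a region of volume one and so has nonpositive differential entropy. For the upper bound, let $f$ be the density of $G$. By Jensen's inequality and Siegel's theorem, the entropy in (16) is
$$E\ln\frac{\sum_{z\in\Lambda}f(G+z)}{f(G)}\le E\ln\Big(1+\frac1{f(G)}\Big).$$
The bound follows because $-\ln f(G)$ has mean $d\ln s$ and variance $d/2$.

### B. Proof of (4)

Take independent Gaussian vectors $X,J$ with squared widths $p^2(|p|+q)/q$ and $|p|(|p|+q)$. Then $X$ given $X+J$ has width $|p|$, and $T=qX+pJ$ has width $|p|(|p|+q)$. Put
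$$V=X\bmod p\Lambda,\qquad\Sigma=(\Lambda,\ X\bmod\Lambda,\ J\bmod\Lambda).$$
Given $X+J$, the residue of $X$ determines that of $J$. Applying (16) to $\Lambda$, and after scaling to $p\Lambda$, gives
$$H(V\mid X+J,\Sigma)=H(X\mid X+J,\Sigma)-H(X\mid X+J,\Sigma,V)\ge d\ln|p|-O(\sqrt d). \tag{17}$$
Since $q$ is invertible modulo $p$, the pair $(T,\Sigma)$ determines $V$. Also, by (16),
$$H(T\mid\Sigma)\le d\ln\big(|p|(|p|+q)\big)+O(\sqrt d).$$

Given $\Sigma$, the vectors $X,J$ are independent and lie in known translates of $\Lambda\cong\mathbf Z^d$. If $\delta$ is below the first bound in (4) and $d$ is large, then (15) holds on average over $\Sigma$, and hence for some fixed value of $\Sigma$. Lemma 5 proves the first bound. The second follows from $\ln(1+x)\le x$.

### C. Proof of (5)

We use layers to simulate the integer gain $\sigma$. Take independent pairs $(X_i,J_i)$ as in part B, with $(p,q)$ replaced by $(\sigma,1)$. Let $\Sigma$ consist of a common $\Lambda$ and all the residues. With $\rho=\sigma/\lambda=\sigma q/p$, put
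$$X=\sum_{i=1}^K\rho^iX_i,\qquad J=\sum_{i=1}^{K+1}\rho^iJ_i,\qquad V=(X_i\bmod\sigma\Lambda)_{i\le K}.$$
Revealing $J_{K+1}$ and every $X_i+J_i$ with $i\le K$, and using (17), gives
$$H(V\mid X+J,\Sigma)\ge Kd\ln\sigma-O(K\sqrt d).$$
At the receiver,
$$X+\lambda J=\sum_{i=0}^K\rho^iT_i,\qquad T_0=\sigma J_1,\quad T_i=X_i+\sigma J_{i+1}\ \ (i\ge1).$$
Each $T_i$ has width at most $\sigma(\sigma+1)\le\sigma q$. Hence
$$H(X+\lambda J\mid\Sigma)\le(K+1)d\ln\big(\sigma(\sigma+1)\big)+O(K\sqrt d).$$

After the known translates are removed, $p^K(X+\lambda J)$ becomes $\sum_i(\sigma q)^ip^{K-i}z_i$, where $z_i\in\Lambda$ is the translate of $T_i$. Since $p$ is coprime to $\sigma q$, this sum and $z_0,\dots,z_{i-1}$ determine $z_i\bmod\sigma q\Lambda$. The chain rule and (16) now give
$$H(T_0,\dots,T_K\mid X+\lambda J,\Sigma)=O(K\sqrt d).$$
The $T_i$ and $\Sigma$ determine $V$, so the same bound holds for $V$.

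Given $\Sigma$, both $X$ and $J$ lie in translates of $p^{-K-1}\Lambda$. Fix $\Sigma$ and apply Lemma 5 as before. Letting $d\to\infty$ and then $K\to\infty$ proves (5). ∎

## APPENDIX C: PROOF OF LEMMA 2

For $P\ge1$, take a long code whose rate is within 1 of $C(P)$ and for which $H(W\mid Y_1^N)$ and $I(W;Y_2^N)$ are at most $N$. Put $X=\lfloor X_1^N\rfloor$, $J=\lfloor X_2^N\rfloor$, $R=(X\mid W)$ and $\omega=H(W)$.

An integer vector of length $N$ with average second moment $v$ has entropy at most $\frac N2\ln(2\pi e(v+\frac1{12}))$. Apply this to $qX+pJ$ and to $X+J-\lfloor Y_2^N\rfloor$. Moreover, $Y_1^N-X-\lambda J$ is the channel noise plus an independent bounded vector, so $I(W;Y_1^N\mid X+\lambda J)=O(N)$. Thus, for $\xi=c_0N$ with $c_0$ independent of $P$,
$$H(X+\lambda J)\le\Omega:=\frac N2\ln P+\xi,\qquad I(W;X+J)\le\xi,\qquad H(W\mid X+\lambda J)\le\xi.$$

At the receiver,
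$$\Omega\ge H(X+\lambda J)=I(W;X+\lambda J)+h+\beta\ge\omega-\xi+h+\beta. \tag{18}$$
At the eavesdropper,
$$\omega-\xi\le H(W\mid X+J)\le\xi+H(X\mid X+J)=\xi+h-\ell(J;X).$$
Since $H(J+R)\ge H(J+X)-\xi$, we get
$$\alpha\le\ell(J;J+X)+\xi\le h-\omega+3\xi. \tag{19}$$
Adding (18) and (19) gives $\alpha+\beta\le\varepsilon_0:=\Omega-2\omega+4\xi$.

Next, data processing gives $I(W;X+J+\lambda J)\le\xi$. Hence
$$H(J+\lambda J)\ge H(R+J+\lambda J)-\beta\ge H(X+\lambda J)-\xi-\beta\ge\omega+h-2\xi.$$
By (18), $h\le\Omega-\omega+\xi$, so the right side is at least $2h-\varepsilon_0$.

Finally, (19) gives $h\ge\omega-3\xi$. Along powers that attain the limit superior defining $D$, the ratio $\varepsilon_0/(\omega-3\xi)$ tends to $(1-2D)/D$. So $h>0$ and $\varepsilon_0\le\eta h$ for a suitable $P$. ∎

## APPENDIX D: PROOF OF LEMMA 3

In case (b), (9) follows at once from $H(qJ+pJ)\ge2h-\varepsilon$. For case (a), we construct a substitute for $R$ whose multiples are still masked by $\lambda J$.

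### A. A Substitute for the Source Randomization

*Lemma 6:* For $1\le r\le\kappa$ there is a signal $\Delta$ with
$$\ell(J;J+\Delta)\le\frac{6h}r+7r\varepsilon,\qquad\ell(-t\Delta;\lambda J)\le5tr\varepsilon\quad(t=0,1,2,\dots).$$

*Proof:* Let $C=J^{(r)}$, $E=R+\lambda J$ and $\Delta=(C\mid C+E)$. As agreed, everything is conditioned on the side information $W$ of $R$. From (6),
$$\ell(C;R)\le h+r\varepsilon,\qquad\ell(C;E)\ge H(J+\lambda J)-h-\beta\ge h-2\varepsilon.$$
The Markov chain $C\to C+R\to C+E$ therefore gives
$$I(C;C+R\mid C+E)\le(r+2)\varepsilon,\qquad H(\Delta)\ge H(C)-h-r\varepsilon. \tag{20}$$

Given $(C,E,W)$, draw $R_1,\dots,R_t$ independently from the law of $R$ given $(E,W)$. These variables share $E$ and $W$, so in this paragraph their sum is not a sum of independent signals. Conditional independence gives
$$I\big(C;(C+R_i)_{i\le t}\mid C+E\big)\le t(r+2)\varepsilon,\qquad I\big(E;(R_i)_{i\le t}\big)\le t\beta.$$
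Let $\Xi=\lambda J'+\sum_iR_i$, where $J'$ is a fresh copy of $J$. Applying Lemma 1.1 for each value of $(E,W)$ gives $H(\Xi\mid E)\le h+t\beta$. Hence
$$I\big(C,E,(R_i)_{i\le t};\Xi\big)=H(\Xi)-h\le2t\beta.$$
Since $\lambda J'-tC=\Xi-\sum_i(C+R_i)$, the chain rule yields
$$\ell(-t\Delta;\lambda J)=I(C;\lambda J'-tC\mid C+E)\le t(r+4)\varepsilon\le5tr\varepsilon.$$

By Lemma 1.2, $\ell(J;\Delta)\ge\ell(J;\lambda J)-\ell(-\Delta;\lambda J)\ge h-6r\varepsilon$. With (20), this gives $H(J+\Delta)\ge H(C)-7r\varepsilon$. On the other hand, (8) gives
$$H(J+J+\Delta)\le H(J+J+C)\le H(C)+6h/r.$$
Subtracting proves the first claim. ∎

### B. Proof of (9) in Case (a)

Apply Lemma 6 with $r=\lceil(\ln\kappa)^4\rceil$, and put $u=\Delta/\lambda$. Then $\ell(J;J+\Delta)\le e_1$ and $\ell(-tu;J)\le te_2$ for integers $t\ge0$, where
$$e_1=O\big(n/(\ln\kappa)^3\big),\qquad e_2=O\big(n(\ln\kappa)^4/\kappa\big).$$
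Let $S=(J+\Delta)^{(2)}$. Lemma 1 gives
$$\ell(J;S)\le e_1,\qquad\ell(2J;S)\le2e_1,\qquad\ell(\pm tu;S)\le te_2+e_1. \tag{21}$$

Let $M=\max\{|p|,q\}$ and $g=\lceil\sqrt M\,\rceil=O(\kappa/(\ln\kappa)^8)$. Let $\chi$ be the sign of $\lambda$, and put
$$\Phi=-\chi\,(gJ+J)/q.$$
Any integer $0\le s\le M$ has the form $gs_1+s_0$ with $0\le s_0,s_1\le g$. By Lemma 1.3,
$$\ell\big(\chi(s/q)u;\Phi\big)=\ell(-su;gJ+J)\le2ge_2. \tag{22}$$

Let $v=\lfloor\log_2M\rfloor$. Define $G_{-1}=J+\Phi$ and $G_i=G_{i-1}+2^iS$ for $0\le i\le v$. We bound the increments of $H(G_i)$. Since $\Delta=\chi(|p|/q)u$,
$$H(G_0)-H(G_{-1})\le2\ell(J;J+\Delta)+2\ell(\Delta;\Phi)\le2e_1+4ge_2.$$
For $i\ge1$, write
$$2^i|\lambda|=2^{i-1}\lfloor2|\lambda|\rfloor+\sum_{j<i-1}b_j2^j+\frac sq,\qquad b_j\in\{0,1\},\quad0\le s<q.$$
Match these terms with the masks $2^{i-1}S$, $2^jS$ and $\Phi$ contained in $G_{i-1}$. Lemma 1.3, (21) and (22) give
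$$\ell(2^i\Delta;G_{i-1})\le(2|\lambda|+i+2g)e_2+ie_1,\qquad\ell(2^iJ;G_{i-1})\le2e_1.$$

Since $|\lambda|\le\kappa/(\ln\kappa)^{16}$ and $v=O(\ln\kappa)$, every increment is $O(n/(\ln\kappa)^2)$. Summing them, $Q=\sum_{i=0}^v2^iS$ satisfies $\ell(Q;J+\Phi)=o(n)$.

For $0\le t\le M$, binary expansion and (21) give $\ell(tJ;Q)\le(v+1)e_1=o(n)$. Lemma 1.2 then gives $\ell(\pm tJ;J+\Phi)=o(n)$. Therefore
$$2h-\varepsilon\le H(qJ+pJ)\le H(J+\Phi)+o(n)=H(qJ-\chi gJ-\chi J)+o(n).$$
This is (9). ∎

## APPENDIX E: PROOF OF LEMMA 4

Let $v$ be the largest integer with $L^v\le\kappa/(\ln\kappa)^7$. Write $\kappa=\kappa'L^v+t_1$ with $0\le t_1<L^v$. With $r=\lceil(\ln\kappa)^3\rceil$, put
$$F'=\sum_{i=0}^vL^iJ^{(Lr)},\qquad F=\sum_{i=0}^vL^iJ^{(r^2)}.$$
For $0\le t<L^{v+1}$, expansion in base $L$, Lemma 1 and (8) give
$$\ell(tJ;F')\le3(v+1)Lh/r=o(n),\qquad\ell(F';F)\le3(v+1)Lh/r=o(n).$$
Thus $\ell(\pm tJ;F)=o(n)$. This applies to $t_2$ and $t_3$ in (9). Using Lemma 1.3 once more,
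$$\begin{aligned}2h-o(n)&\le H(\kappa J+F+F')\\&\le H(F+F')+\ell(\kappa'L^vJ;F)+\ell(t_1J;F')\\&=H(\kappa'L^vJ+F)+o(n).\end{aligned}$$

Let $S=\kappa'J+J^{(r^2)}$ and $E_j=\sum_{i=0}^jL^iS$. The sum $E_v$ contains all the terms of $\kappa'L^vJ+F$, so $H(E_v)\ge2h-o(n)$. Also $H(E_0)\ge h$.

The increments $H(E_j)-H(E_{j-1})=\ell(S;LE_{j-1})$ are nonincreasing by Lemma 1.1. Hence $B=E_{v-1}$ satisfies
$$H(B)\ge\Big(1-\frac1v\Big)H(E_v)+\frac1vH(E_0)\ge2h-\frac hv-o(n)=2h-n\ln L-o(n).$$
Since $r^2=o(\kappa')$, its weight is
$$(\kappa'+r^2)\frac{L^v-1}{L-1}=(1+o(1))\frac\kappa{L-1}.$$
Finally, $B$ contains $J^{(r^2)}$, so Lemma 1.2 and (8) give
$$\ell(-J;B)\le\ell(J;J^{(r)})+r\,\ell(J;J^{(r^2)})\le6h/r=o(n).$$
∎

## APPENDIX F: PROOF OF THEOREM 4

Assume (6) and (7), and fix $m\ge3$. Let $B$ be the form of Lemma 4 for $L=m^2$, and let $k$ be its weight. Put
$$K=R^{(k)},\qquad C=B^{(m)},\qquad w=k\varepsilon=\frac{(c+o(1))\,n}{m^2-1}.$$

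### A. Leakage Estimates

By Lemma 1.3, $\ell(tJ;(J+R)^{(t)})\le t\alpha$. Hence $\ell(B^{(j)};(J+R)^{(k)})\le jk\alpha$. Also,
$$H\big((J+R)^{(k)}\big)\le H(J+K)+k\alpha\le h+H(K)+k\alpha.$$
Together with Lemma 1.1, these give, for every $j\ge1$,
$$\ell(B^{(j)};K)\le h+(j+1)k\alpha,\qquad\ell(K^{(j)};\lambda J)\le jk\beta. \tag{23}$$

Taking $j=1$ and using (10) gives $H(K)\ge H(B)-h-2w\ge h-O(n)$. Thus $K$ is close to $\lambda J$. It follows that
$$\ell(\lambda J;\lambda J)\le\ell(\lambda J;K)+\ell(K;\lambda J)=O(n).$$
Since $h=n\ln\kappa$, (9) implies (1) for $\lambda J$. So Theorem 1 applies with reference signal $\lambda J$, and "close" refers to this signal from now on.

### B. The Entropy of $C$

Let $A=(B\mid B+K)$. By (23), $H(A)\ge H(B)-h-2w$. Given its side information, $-A$ is a translate of $K$, so $\ell(-A;\lambda J)\le w$. Thus $-A$ is close, and so is $A$.

Reveal $B_i+K_i$ for each of the $m$ copies $B_i$ that make up $C$. The remaining entropy of $C$ is $H(A^{(m)})$. The information revealed is at least that carried by $\sum_i(B_i+K_i)$, which is
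$$\ell(C;K^{(m)})\ge\ell(J;K^{(m)})\ge\ell(J;\lambda J)-\ell(K^{(m)};\lambda J)\ge h-\varepsilon-mw.$$
Applying (2) to $A$, and then (10), gives
$$\begin{aligned}H(C)&\ge H(B)+\frac n2\ln m-(m+2)w-o(n)\\&\ge2h-\frac{3n}2\ln m-(m+2)w-o(n).\end{aligned} \tag{24}$$

### C. A Signal Masked by $K$

Let $U=(C\mid C-\lambda J)$. The information removed by this conditioning is $\ell(C;-\lambda J)=\ell(-C;\lambda J)$. Lemma 1.2, (23) and (10) bound it on both sides:
$$\ell(-C;\lambda J)\le\ell(C;K)+\ell(K;\lambda J)\le h+mk\alpha+w, \tag{25}$$
$$\ell(-C;\lambda J)\ge\ell(J;\lambda J)-\ell(-J;C)\ge h-o(n). \tag{26}$$
By (24) and (25),
$$H(U)\ge h-\frac{3n}2\ln m-(2m+3)w-o(n). \tag{27}$$

The pairs $(C+K,\,C-\lambda J)$ and $(C+K,\,K+\lambda J)$ determine each other. Therefore
$$I(C;C+K,C-\lambda J)\le H(C+K)+H(K+\lambda J)-H(K)-h=\ell(C;K)+\ell(K;\lambda J).$$
Subtract $I(C;C-\lambda J)$ and use (25) and (26). This gives
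$$\ell(U;K)=I(C;C+K\mid C-\lambda J)\le mk\alpha+w+o(n). \tag{28}$$
By (27), (28) and Lemma 1.2, $U$ is close.

### D. Completion of the Proof

Write $\mu=\frac n2(\ln m+1-\frac1m)$. Apply (3) to the mask $K$ and the signal $U$, using (28):
$$H(K)\ge H(U)+\mu-m^2k\alpha-mw-o(n).$$
Next apply (3) to the mask $\lambda J$ and the signal $K^{(m)}$, using (23), and apply (2) to $K$:
$$h\ge H(K)+\frac n2\ln m+\mu-m^2k\beta-o(n).$$
Add these two inequalities and (27). The terms in $h$ and $\ln m$ cancel. Since $k(\alpha+\beta)\le w$, what remains is
$$n\Big(1-\frac1m\Big)\le(m^2+3m+3)\,w+o(n).$$
Dividing by $n$ and passing to the limit gives
$$1-\frac1m\le c\,\frac{m^2+3m+3}{m^2-1}.$$
This holds for every $m\ge3$, so $c\ge1$, contrary to (7). ∎
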